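\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Frob}{{\rm Frob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Tate Cycles on CM Abelian Varieties\\ and the Geometry of Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murty and Patankar proved that an $\ell$-adic cohomology class on an
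Abelian variety with complex multiplication is a Tate class as soon as it
is fixed by the Frobenius elements at the primes of norm at most $C$, where
$C$ is effective and independent of $\ell$. We give a short proof, with an
explicit $C$, that needs no estimate for primes or for $L$-functions. It
rests on the choice of one lattice point and on the fact that $\C^\times$
has no small subgroups. We also give a short proof of their theorem that
reduction creates no new Tate cycles at a set of primes of density $1$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Theorems}

Let $A$ be an Abelian variety of dimension $d\geq 1$ over a number field
$K$. Write $n$, $d_K$ and $G_K$ for the degree, the discriminant and the
absolute Galois group of $K$, and $\N$ for the absolute norm of ideals. Let
$\fn\subseteq\OO_K$ be the conductor of $A$ and put $N=\N\fn$. The primes
dividing $\fn$ are those of bad reduction.

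For a prime number $\ell$ and a finite extension $L$ of $K$, put
\[
\TT^m_\ell(A,L)=H^{2m}_\ell(\overline A)(m)^{G_L},\qquad
\TT^m_\ell(A)=\bigcup_L \TT^m_\ell(A,L).
\]
The elements of these spaces are the \emph{Tate cycles}, and Tate
\cite{Tate} conjectured that they are linear combinations of classes of
algebraic cycles. We use the same notation over finite fields.

For a prime $v\nmid\ell\fn$ of $K$, let $k_v$ be the residue field and
$A_v$ the reduction of $A$. A choice of place of $\overline K$ above $v$
gives an isomorphism
\[
\iota_v: H^{2m}_\ell(\overline A)(m)\longrightarrow
H^{2m}_\ell(\overline{A_v})(m)
\]
under which a geometric Frobenius element $\Frob_v\in G_K$ corresponds to
the geometric Frobenius of $k_v$. So $\iota_v(\omega)$ lies in
$\TT^m_\ell(A_v,k_v)$ exactly when $\Frob_v$ fixes $\omega$.

We say that $A$ has \emph{complex multiplication over $K$} if
${\rm End}_K(A)\otimes\Q$ contains a field of degree $2\dim A$ or, more
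generally, if $A$ is $K$-isogenous to a product of Abelian varieties with
this property. This holds for any CM Abelian variety whose endomorphisms
are defined over $K$. Our purpose is to give a simple proof of the main
theorem of Murty and Patankar \cite[Theorem 1.1]{MP}, in the following
explicit form.

\begin{theorem}\label{main}
Suppose that $A$ has complex multiplication over $K$, and put
\begin{equation}\label{defC}
C=\Bigl(\bigl(2n^2d\,|d_K|^{1/2}\bigr)^n N\Bigr)^{n+1}.
\end{equation}
Let $\ell$ be any prime number and let
$\omega\in H^{2m}_\ell(\overline A)(m)$. If
$\iota_v(\omega)\in\TT^m_\ell(A_v,k_v)$ for every prime $v\nmid\ell\fn$
with $\N v\leq C$, then $\omega\in\TT^m_\ell(A,K)$.
\end{theorem}

As in \cite{MP}, the starting point is that $G_K$ acts on the cohomology
through Hecke characters. One has to show that such a character $\eta$ is
trivial if it is trivial at all small primes. Given an ideal $\fa$, we find
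a small ideal $\fb$ such that $\fa\fb$ has a generator which is congruent
to $1$ and whose conjugates are nearly equal. Then
$\eta(\fa)=\eta(\fa\fb)$ is close to $1$. Thus all values of $\eta$ are
close to $1$, and this forces $\eta=1$.

\begin{remark}
The proof in \cite{MP} reduces a compatible system modulo an auxiliary
prime, bounds the discriminant of the field cut out by the reduction, and
applies an estimate for the least prime that does not split in that field.
The estimate is derived from the effective prime ideal theorem and Stark's
bounds for exceptional zeros. None of these steps occurs here. Besides the
Shimura--Taniyama theorem, we use only Minkowski's theorem on successive
minima and the qualitative fact that Frobenius elements are dense.
\end{remark}

\begin{remark}
That a Hecke character is determined by its values at an effectively
bounded set of primes is known as effective multiplicity one for
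${\rm GL}(1)$. See \cite{LMO} for characters of finite order and
\cite{Brumley} for the general case. The closest result to our Main Lemma
is that of Wang \cite[Theorem 3]{Wang}, which allows a finite set of primes
to be excluded and could replace the Main Lemma, with a different constant.
These results rely on the analytic theory of $L$-functions, and we do not
use them. What we offer is an elementary argument, and both of its
ingredients are classical. Replacing an ideal by a small one is Minkowski's
method for proving the finiteness of the class number. The absence of small
subgroups in $\C^\times$ is the usual reason why an id\`ele class character
has a conductor.
\end{remark}

\begin{remark}
The constant in \cite{MP} depends on $n$, $d_K$, $d$, $N$ and the
discriminant of the field of complex multiplication. The last of these does
not appear in \eqref{defC}. We chose \eqref{defC} to keep the proof short;
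Remark \ref{sharper} lowers it to $(4n^5d)^n|d_K|N$. Remark \ref{geometric}
treats classes that are only assumed to become Tate classes over finite
extensions of the fields $k_v$.
\end{remark}

The same characters give the density theorem \cite[Theorem 1.3]{MP}, with
an explicit set of primes.

\begin{theorem}\label{density}
Suppose that $A$ has complex multiplication over $K$. If $v\nmid\ell\fn$ is
unramified and of degree $1$ over $\Q$, then $\iota_v$ maps $\TT^m_\ell(A)$
isomorphically onto $\TT^m_\ell(A_v)$ for every $m$. These primes have
Dirichlet density $1$, and for each of them the Tate conjecture for $A_v$
follows from the Tate conjecture for $A$.
\end{theorem}

\begin{remark}
In \cite{MP} the density statement is deduced from a multiplicity one
theorem of Rajan and a bound for the field of definition of the Tate cycles
on $A_v$. We take one $p$-adic valuation instead. This device is familiar
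from the study of Frobenius tori. In particular, Sugiyama
\cite[proof of Theorem 0.1(2)]{Sugiyama} uses it for simple $A$, at primes
that split completely in the CM field.
\end{remark}

Section \ref{ST} recalls the Hecke characters attached to $A$, and section
\ref{lattice} supplies the lattice point. The Main Lemma is proved in
section \ref{ML}, and the two theorems in sections \ref{pfmain} and
\ref{pfdensity}.

\section{Background on Hecke characters and the Shimura--Taniyama
theorem}\label{ST}

We regard $\Qbar$ as a subfield of $\C$ and fix an embedding
$\Qbar\to\Qbar_\ell$ for each $\ell$. The letter $\sigma$ runs over the $n$
embeddings of $K$ in $\Qbar$. All ideals are nonzero.

\begin{defn}
Let $\fm$ be an integral ideal of $K$ and $(a_\sigma)$ a family of
integers. A \emph{Hecke character modulo $\fm$ of type $(a_\sigma)$} is a
homomorphism $\eta$ from the group of fractional ideals prime to $\fm$ to
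$\Qbar^\times$ such that
\[
\eta((\alpha))=\prod_\sigma\sigma(\alpha)^{a_\sigma}
\quad\text{for all nonzero $\alpha\in\OO_K$ with $\alpha\equiv1\bmod\fm$.}
\]
By restriction, $\eta$ is also a Hecke character, of the same type, modulo
any multiple of $\fm$.
\end{defn}

We use the main theorem of complex multiplication \cite{ShT} in the form
given by Serre and Tate \cite[\S7, Theorems 10--12]{SerreTate}.

\begin{theorem}[Shimura--Taniyama]\label{shimura}
Suppose that $A$ has complex multiplication over $K$. Then $K$ is totally
imaginary, and there are Hecke characters $\psi_1,\dots,\psi_{2d}$ modulo
$\fn$ with the following properties.
\begin{enumerate}
\item[(a)] The type of $\psi_i$ is the characteristic function of a set
$\Phi_i$ of $n/2$ embeddings of $K$.
\item[(b)] For every $\ell$, the space
$H^1_\ell(\overline A)\otimes\Qbar_\ell$ has a basis $e_1,\dots,e_{2d}$ of
eigenvectors for $G_K$ such that $\Frob_v\,e_i=\psi_i(v)e_i$ for all
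$v\nmid\ell\fn$.
\end{enumerate}
\end{theorem}

When $A$ has multiplication by a field $F$ of degree $2d$, the $\psi_i(v)$
are the images of the Frobenius endomorphism $\pi_v\in F$ under the
embeddings of $F$, and $\fn$ is the $2d$-th power of the conductor of each
$\psi_i$. The case of a product follows by taking the characters of all the
factors, since the conductor of a factor divides $\fn$.

Let $0\leq m\leq d$; for other $m$ the cohomology in degree $2m$ vanishes.
Since $H^{2m}_\ell=\bigwedge^{2m}H^1_\ell$, the space
$H^{2m}_\ell(\overline A)(m)\otimes\Qbar_\ell$ has a basis of
$G_K$-eigenvectors $e_I$, indexed by the subsets
$I\subseteq\{1,\dots,2d\}$ with $2m$ elements, such that for
$v\nmid\ell\fn$
\begin{equation}\label{eigen}
\Frob_v\,e_I=\eta_I(v)e_I,\qquad\text{where}\quad
\eta_I(\fa)=(\N\fa)^{-m}\prod_{i\in I}\psi_i(\fa).
\end{equation}
As $K$ is totally imaginary, the ideal $(\alpha)$ has norm
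$\prod_\sigma\sigma(\alpha)$. So $\eta_I$ is a Hecke character modulo $\fn$
of type $a_\sigma=\#\{i\in I:\sigma\in\Phi_i\}-m$. These integers lie in
$[-m,m]$ and their sum is $2m\cdot n/2-nm$. Hence
\begin{equation}\label{type}
\sum_\sigma a_\sigma=0,\qquad \sum_\sigma|a_\sigma|\leq nd.
\end{equation}

\section{The distance from a point to an ideal}\label{lattice}

From now on $K$ is totally imaginary. We give $K\otimes\R\simeq\C^{n/2}$
the norm $\|x\|=\max_\sigma|\sigma(x)|$. The following estimate is
standard.

\begin{lem}\label{cover}
Let $\fc$ be an integral ideal. Every point of $K\otimes\R$ lies within
distance $\frac n2|d_K|^{1/2}(\N\fc)^{1/n}$ of an element of $\fc$.
\end{lem}

\begin{proof}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of the
lattice $\fc$. Its covolume is $2^{-n/2}|d_K|^{1/2}\N\fc$, and the unit
ball has volume $\pi^{n/2}$. By Minkowski's second theorem
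\cite[Ch.~VIII]{Cassels}, $\lambda_1\cdots\lambda_n$ is at most $2^n$ times
the ratio of these two numbers, so
\[
\lambda_1\cdots\lambda_n\leq |d_K|^{1/2}\,\N\fc.
\]
A nonzero $\beta\in\fc$ satisfies
$\|\beta\|^n\geq|N_{K/\Q}\beta|\geq\N\fc$. So each $\lambda_i$ is at least
$(\N\fc)^{1/n}$, and therefore $\lambda_n\leq|d_K|^{1/2}(\N\fc)^{1/n}$.
Write the given point as a real combination of $n$ independent elements of
$\fc$ of length at most $\lambda_n$, and round each coefficient to a
nearest integer.
\end{proof}

\section{Proof of the Main Lemma}\label{ML}

For $k\geq1$, put $B(k)=\bigl(2kn|d_K|^{1/2}\bigr)^n$.

\begin{lem}[Main Lemma]\label{mainlemma}
Let $\eta$ be a Hecke character modulo $\fm$ whose type satisfies
$\sum a_\sigma=0$ and $\sum|a_\sigma|\leq k$. If $\eta(v)=1$ for all primes
$v\nmid\fm$ with $\N v\leq B(k)\,\N\fm$, then $\eta=1$.
\end{lem}

\begin{proof}
Let $\fa$ be an integral ideal prime to $\fm$, and put
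\[
r=\tfrac n2|d_K|^{1/2}\,\N(\fa\fm)^{1/n},\qquad R=2kr.
\]
By the Chinese remainder theorem, the elements of $\fa$ congruent to $1$
modulo $\fm$ form a coset of $\fa\fm$. By Lemma \ref{cover}, this coset
contains an element $\alpha$ with
\begin{equation}\label{near}
|\sigma(\alpha)-R|\leq r\quad\text{for all }\sigma.
\end{equation}
Since $r<R$, we have $\alpha\neq0$. Write $(\alpha)=\fa\fb$. The ideal
$\fb$ is integral and prime to $\fm$, and
\[
\N\fb\leq\frac{(R+r)^n}{\N\fa}\leq\frac{(4kr)^n}{\N\fa}=B(k)\,\N\fm.
\]
The hypothesis applies to every prime factor of $\fb$, so $\eta(\fb)=1$.
Using $\sum a_\sigma=0$, we get
\[
\eta(\fa)=\eta((\alpha))=\prod_\sigma\bigl(\sigma(\alpha)/R\bigr)^{a_\sigma}.
\]
Now $|\log z|\leq2|z-1|$ when $|z-1|\leq\frac12$, so \eqref{near} gives
$|\log(\sigma(\alpha)/R)|\leq1/k$. Hence $\eta(\fa)$ lies in the set
\[
U=\{e^{u}: u\in\C,\ |u|\leq1\}.
\]

The same applies to every power of $\fa$, so all positive powers of
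$\eta(\fa)$ lie in $U$. Their absolute values lie between $e^{-1}$ and $e$,
so $\eta(\fa)=e^{i\theta}$ with $\theta\in[-1,1]$. If $\theta\neq0$, then
$1<j|\theta|\leq2$ for some positive integer $j$, and
$\eta(\fa)^j\notin U$. Therefore $\eta(\fa)=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Put $X=B(nd)N$, so that $C=X^{n+1}$. To avoid the primes above $\ell$, take
\[
\fm=\fn\quad\text{if }\ell>X,\qquad\qquad
\fm=\ell\fn\quad\text{if }\ell\leq X.
\]
Then $B(nd)\,\N\fm$ equals $X<\ell$ in the first case and $\ell^nX\leq C$
in the second. In both cases, every prime $v\nmid\fm$ with
$\N v\leq B(nd)\,\N\fm$ satisfies $v\nmid\ell\fn$ and $\N v\leq C$, and so
$\Frob_v$ fixes $\omega$.

Write $\omega=\sum c_Ie_I$. If $c_I\neq0$, then \eqref{eigen} gives
$\eta_I(v)=1$ for all these primes. By \eqref{type} and the Main Lemma,
$\eta_I(v)=1$ for every $v\nmid\fm$. Thus $\Frob_v$ fixes $\omega$ for
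every $v\nmid\ell\fn$. By the Chebotarev density theorem, these elements
are dense in the (Abelian) image of $G_K$ in the automorphism group of
$H^{2m}_\ell(\overline A)(m)$. Hence $G_K$ fixes $\omega$. \qed

\medskip
The two remarks below are complements and are not needed for the theorems.

\begin{remark}\label{geometric}
Replace $d$ by $2d\,((2d)!)^2$ in \eqref{defC}, and assume only that
$\iota_v(\omega)\in\TT^m_\ell(A_v)$ for the primes $v\nmid\ell\fn$ up to
this bound. Then $\omega\in\TT^m_\ell(A)$.

Indeed, the values of the $\psi_i$ generate a field of degree at most
$(2d)!$. The number $w$ of its roots of unity satisfies
$w\leq2\varphi(w)^2\leq2((2d)!)^2$. If $c_I\neq0$, the assumption makes
$\eta_I(v)$ a root of unity, so $\eta_I^w(v)=1$. The argument above, with
$k=wnd$, shows that $\eta_I^w(v)=1$ for all $v\nmid\ell\fn$. So $G_K$ acts
on $e_I$ through a finite quotient.
\end{remark}

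\begin{remark}\label{sharper}
Theorem \ref{main} also holds with $C=(4n^5d)^n|d_K|N$. Only the choice of
$\alpha$ changes. Let $\fa$ be integral and prime to $\ell\fn$, and put
$\fc=\fa\fn$ and $D=(|d_K|\,\N\fc)^{1/n}$.

For the Euclidean norm $(\sum_\sigma|\sigma(x)|^2)^{1/2}$, the dual lattice
of $\fc$ is the complex conjugate of $(\fc\mathfrak d)^{-1}$, where
$\mathfrak d$ is the different. Its nonzero vectors therefore have length
at least $1/D$. Banaszczyk's inequality
$\lambda_n(\Lambda)\lambda_1(\Lambda^*)\leq n$, valid for any Euclidean
lattice $\Lambda$ of rank $n$ \cite[Theorem 2.1]{Ban}, gives
$\lambda_n(\fc)\leq nD$. Every such lattice has a basis of vectors of
length at most $n\lambda_n$ \cite[Ch.~V, Lemma 8]{Cassels}. So $\fc$ has a
basis $\beta_1,\dots,\beta_n$ with $\|\beta_i\|\leq n^2D$.

Put $k=nd$, $r=n^4D$ and $R=2kr$. Choose $\alpha_0\in\fa$ with
$\alpha_0\equiv1\bmod\ell\fn$, and write $R=\alpha_0+\sum x_i\beta_i$ with
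$x_i\in\R$. The polynomial
\[
P(t)=N_{K/\Q}\Bigl(\alpha_0+\sum t_i\beta_i\Bigr)\in\Z[t_1,\dots,t_n]
\]
has degree $n$, and $\ell\nmid P(0)$. By finite differences, an integer
polynomial in one variable of degree at most $n$ that is divisible by
$\ell$ at $n+1$ consecutive integers is divisible by $\ell$ at all
integers. So we can move the $t_i$, one at a time, from $0$ to integers
with $|t_i-x_i|\leq n$, keeping $P(t)$ prime to $\ell$. Then
$\alpha=\alpha_0+\sum t_i\beta_i$ lies in $\fa$, is congruent to $1$ modulo
$\fn$, is prime to $\ell$, and satisfies \eqref{near}. Hence
$\fb=(\alpha)\fa^{-1}$ is prime to $\ell\fn$ and has norm at most
$(4kr)^n/\N\fa=(4n^5d)^n|d_K|N$. The rest of the proof is unchanged.

Apart from the factor $|d_K|$, this constant is bounded by an absolute
power of the one in \cite[\S6]{MP}, in which the exponent of $N$ is at
least $(2d)!\,16^dn$. A power of $|d_K|$ also occurs in the discriminant
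estimate of \cite[\S5]{MP}, although it is not carried into the final
formula there when $\zeta_K$ has no exceptional zero.
\end{remark}

\section{Proof of Theorem \ref{density}}\label{pfdensity}

The space $\TT^m_\ell(A)\otimes\Qbar_\ell$ is spanned by those $e_I$ on
which $G_K$ acts through a finite quotient. By \eqref{eigen} and the
Chebotarev density theorem, these are the $e_I$ for which $\eta_I$ has
finite order. The space $\TT^m_\ell(A_v)\otimes\Qbar_\ell$ is spanned by
those $\iota_v(e_I)$ for which $\eta_I(v)$ is a root of unity. So it is
enough to show that if $\eta_I(v)$ is a root of unity, then $\eta_I$ has
finite order.

Let $(a_\sigma)$ be the type of $\eta_I$ and let $h$ be the order of the
ray class group modulo $\fn$. The $h$-th power of any integral ideal prime
to $\fn$ has a generator congruent to $1$ modulo $\fn$. If $\alpha$ is such
a generator of $v^h$, then
\[
\prod_\sigma\sigma(\alpha)^{a_\sigma}=\eta_I(v)^h
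\]
is a root of unity. Let $p$ be the prime below $v$. Given an embedding
$\tau:K\to\Qbar$, choose $j:\Qbar\to\Qbar_p$ such that $j\tau$ induces $v$.
Since $K_v=\Q_p$, no other embedding of $K$ in $\Qbar_p$ induces $v$. So
$j\sigma(\alpha)$ is a unit for $\sigma\neq\tau$, whereas $j\tau(\alpha)$
is not. Taking valuations gives $a_\tau=0$. As $\tau$ was arbitrary, the
type of $\eta_I$ is zero, and so $\eta_I^h=1$.

Finally, the primes of degree $1$ have Dirichlet density $1$, and only
finitely many of them are ramified or divide $\ell\fn$. The assertion about
the Tate conjecture holds because $\iota_v$ takes the class of an algebraic
cycle to the class of its specialization. \qed

\end{document}
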